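\documentclass[aps,prx,amsmath,amssymb,twocolumn]{revtex4-2}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Continuous-time reversal and perturbative stability from finite Markov length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite Markov length is widely used as the mixed-state counterpart of an energy gap. The existing proof that it protects a phase discretizes time, and it assumes a finite Markov length also after every partially applied layer of gates. We remove this assumption. If the Markov length stays finite on the trajectory of a local Lindbladian with constant or analytic couplings, then a Lindbladian of logarithmic range and polylogarithmic norm retraces the trajectory. For states that are locally of full rank, a hypothesis on the initial state alone is enough: every local Lindbladian can be reversed for an inverse polylogarithmic time, and for a constant time if the state is exactly Markov. In particular, Gibbs states of commuting local Hamiltonians at any nonzero temperature keep a finite Markov length under arbitrary weak local channels, including coherent ones, and a Lindbladian with exponentially decaying tails undoes the noise exactly.
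\end{abstract}
\maketitle

\emph{Introduction---}
Two mixed states belong to the same phase when short local Lindbladian evolutions take each to the other~\cite{coser}. Noise supplies one of the two evolutions, so the problem is to decide when the other exists. Sang and Hsieh~\cite{sang} proposed a criterion based on the Markov length, the decay length of the conditional mutual information (CMI): an evolution along which this length stays finite should be reversible.

Their proof replaces the evolution by a circuit and undoes one gate at a time. It needs two conditions. The Markov length must be finite (1) after each layer, and (2) after \emph{every subset} of the gates in a layer. The second condition concerns exponentially many states that the dynamics never visits. Ref.~\cite{sang} expected it to follow from the first for short time steps, and later treatments retain it~\cite{sang2,liu,negari2,hsieh}. The proof also leaves the norm of the reverse generator unbounded. The natural candidate is the continuous Petz map~\cite{kwon,hu}, whose jump operators contain inverse powers of the state.

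The continuity expected in Ref.~\cite{sang} is now known to fail. An arbitrarily short evolution can give a product state an infinite Markov length~\cite{newsom,negari}, and the instability extends to all translation-invariant states with a rank-deficient marginal~\cite{newsom}. Positive results restrict the noise or the temperature. Zhang and Gopalakrishnan~\cite{zhang} treat classical and commuting Pauli Gibbs states under noise that creates no coherence between stabilizer eigenspaces, and they conjecture that these restrictions are unnecessary. Other works cover code states under Pauli noise~\cite{yang} and high-temperature Gibbs states~\cite{zhang2,kim}. Two questions remain. Does a finite Markov length on the actual trajectory imply reversibility? And, as asked in Ref.~\cite{newsom}, does full rank restore stability?

In this work, we answer the first question affirmatively for constant and analytic generators, with no assumption on the rank of the state. The reverse generator has polylogarithmic norm and needs no ancillas. For the second question, we show that a uniform local form of full rank makes both reversibility and small CMI stable under every sufficiently short local evolution.

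We apply the second result to commuting Hamiltonians. It proves the conjecture of Ref.~\cite{zhang} for all of them, at every nonzero temperature and for arbitrary weak channels. We also show that for incoherent noise, such as the dephasing studied in Ref.~\cite{sang}, the Markov length needs to be checked only at polylogarithmically many times.

\emph{Setup and definitions---}
We consider $N$ qudits of dimension $d$ on a $D$-dimensional lattice. Let $A_x$ be the ball of fixed radius $a\geq1$ about the site $x$. A local Lindbladian is a piecewise continuous sum $\cL(t)=\sum_x\cL_x(t)$ with
\begin{equation}
\cL_x[\sigma]=-i[H_x,\sigma]+\cJ_x[\sigma]-\tfrac12\{Q_x,\sigma\}.
\end{equation}
Here $H_x$ and the completely positive (CP) jump map $\cJ_x$ act on $A_x$, and $Q_x=\cJ_x^\dagger[1]$. We fix units by $\|H_x\|+\|Q_x\|\leq\frac12$, so that $\|\cL_x\|\leq1$. Norms of maps are diamond norms. The propagator is $\cG_{t,s}$, and $\rho_t=\cG_{t,0}[\rho_0]$. We call $\cL$ \emph{analytic} on $[0,T]$ if all $\cL_x(t)$ and $\cJ_x(t)$ extend holomorphically, with norm at most $1$, to complex times within distance $1$ of $[0,T]$. Constant generators are analytic.

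Following Ref.~\cite{sang}, two states are in the same phase if each is mapped to within trace distance $\epsilon$ of the other by a unit-time Lindbladian whose terms have polylogarithmic support and norm. We allow any $\epsilon=1/\mathrm{poly}(N)$.

The CMI is $I(A{:}C|B)=S(A|B)-S(A|BC)$, measured in bits. A state has finite Markov length (FML) $\xi$ if $I(A{:}C|B)\leq\mathrm{poly}(N)e^{-\dist(A,C)/\xi}$ whenever $A$ is simply connected, $B$ is an annulus around it, and $C$ is the rest. Reversal will use only the smallest such regions. Let $X_x=A_x\cup B_x$ be the ball of radius $\ell=a+r$ about $x$, let $C_x$ be its complement, and set
\begin{equation}
I_r(\rho)=\max_x I_\rho(A_x{:}C_x|B_x).
\end{equation}
At most $g=O(1)$ of the balls $A_y$ meet a given $A_x$, and at most $v=O(r^D)$ meet a given $X_x$. We write $q$ for the largest Hilbert space dimension of an $A_x$. The letter $c$ denotes constants that depend only on $d$, $a$ and the lattice type.

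\emph{Subtracting a local operation---}
To run a jump process backward, one has to remove the contribution $\cJ_x[\rho]$ from the state. Small CMI makes this a local task, provided the state contains what is to be removed.

Let $\cF$ be a CP map on $A_x$ with $\|\cF\|\leq\frac12$. Suppose that $\cF[\rho]\leq\rho+E$, where $E\geq0$ and $\tr E\leq\zeta\leq1$. Then there is a channel $\cP_x$ from $B_x$ to $X_x$ that rebuilds $\omega=\rho-\cF[\rho]$ from its marginal:
\begin{equation}\label{eq:sub}
\|\cP_x[\tr_{A_x}\omega]-\omega\|_1\leq c\,\big(I_r(\rho)^{1/5}+\zeta^{2/5}\big).
\end{equation}
The proof (Appendix~\ref{app:sub}) applies the Fawzi--Renner theorem~\cite{fawzi} in both directions. The map that rebuilds $C_x$ from $B_x$ commutes with $\cF$, so it also works for $\omega$. Hence $\omega$ has small CMI, and this gives a map that rebuilds $A_x$.

\emph{Retracing a trajectory---}
The operator inequality required by Eq.~\eqref{eq:sub} can fail at $t=0$, for example in a pure state. The evolution itself establishes it at all later times. For analytic $\cL$, any initial state, any integer $m\geq1$ and $0<t\leq T$, we show in Appendix~\ref{app:harnack} that
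\begin{equation}\label{eq:harnack}
\cJ_x(t)[\rho_t]\leq K_t(\rho_t+E),\qquad K_t=\frac{m^3}{\min\{t,1/8g\}},
\end{equation}
with $E\geq0$ and $\tr E\leq2^{1-m}$. The reason is that $\rho_t$ already includes histories with a recent jump at $x$, and analyticity relates a recent jump to one at time $t$.

Now apply Eq.~\eqref{eq:sub} to $\rho_t$ with $\cF=\cJ_x/K_t$, and define
\begin{align}\label{eq:rev}
\tilde\cL_x[\sigma]={}&i[H_x,\sigma]+\cP_x\big[\tr_{A_x}\big((K_t-Q_x)\sigma\big)\big]\nonumber\\
&-\tfrac12\{K_t-Q_x,\sigma\}.
\end{align}
This is a Lindbladian on $X_x$ of norm at most $3K_t$. Since $\tr_{A_x}((K_t-Q_x)\rho_t)=K_t\tr_{A_x}\omega$, it satisfies
\begin{equation}\label{eq:cancel}
(\tilde\cL_x+\cL_x)[\rho_t]=K_t\big(\cP_x[\tr_{A_x}\omega]-\omega\big).
\end{equation}
Thus every term of $\cL$ is canceled on the same state $\rho_t$, and no partially evolved state appears. Integrating in time (Appendix~\ref{app:int}) gives our first result.

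\textbf{Result 1.} \emph{Let $\cL$ be analytic on $[0,T]$, let $r,m$ be positive integers, and put $W=m^3(m+T)$. For every $\rho_0$ there is a unit-time Lindbladian evolution $\tilde\cG$, with terms supported on the $X_x$ and of norm at most $cW$, such that}
\begin{equation}\label{eq:main1}
\|\tilde\cG[\rho_T]-\rho_0\|_1\leq cNW\Big(\sup_{t\leq T}I_r(\rho_t)^{1/5}+2^{-2m/5}\Big).
\end{equation}
\emph{The evolution passes within the same distance of every $\rho_t$.}

Suppose that the states $\rho_t$ are uniformly FML and $T\leq\mathrm{polylog}\,N$. Then $r=O(\xi\log(N/\epsilon))$ and $m=O(\log(N/\epsilon))$ give error $\epsilon$, so all $\rho_t$ lie in one phase. For $T=O(1)$ the norm is $O(\log^4(N/\epsilon))$. Generators with polylogarithmically many analytic pieces are covered by reversing each piece in turn.

\emph{Stability from the initial state---}
We next drop the hypothesis on the trajectory. By Refs.~\cite{newsom,negari}, some condition on the rank is then needed to control the CMI. Let $\cD_x$ replace $A_x$ by the maximally mixed state. We call $\rho$ \emph{locally full rank} if, for a constant $0<\kappa\leq\frac12$,
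\begin{equation}\label{eq:rank}
\rho\geq\kappa\,\cD_x[\rho]\quad\text{for all }x.
\end{equation}
This is a quantum form of the finite-energy condition of classical lattice models. It holds for any state in which every qudit has just undergone depolarizing noise of fixed positive strength.

Write $\cM\preceq\cR$ if both $\cR+\cM$ and $\cR-\cM$ are CP. Our argument uses only the existence of channels $\cR_x$ on $X_x$ with
\begin{equation}\label{eq:star}
\cL_x(t)\preceq b\,\cR_x,\qquad\|\cR_x[\rho]-\rho\|_1\leq\eta .
\end{equation}
For a locally full-rank state, apply Eq.~\eqref{eq:sub} with $\cF=\kappa\cD_x$ and set $\cR_x=\kappa\cD_x+(1-\kappa)\cP_x\tr_{A_x}$. Then $\cR_x[\rho]-\rho=\cP_x[\tr_{A_x}\omega]-\omega$. The normalized Choi matrix of $\cD_x$ is at least $1/q^2$, while that of $\cL_x$ has norm at most $1$. So Eq.~\eqref{eq:star} holds for \emph{every} local Lindbladian, with
\begin{equation}\label{eq:beta}
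b=q^2/\kappa,\qquad\eta=c\,I_r(\rho)^{1/5}.
\end{equation}

The conjugated map $\cG_{t,0}\cR_x\cG_{t,0}^{-1}$ nearly fixes $\rho_t$, but it need not be CP. We repair it by solving the self-consistent equations
\begin{equation}\label{eq:fix}
\cT_x=(1-\Lambda_x)\,\cG_{t,0}\cR_x\cG_{t,0}^{-1}+{\sum_w}'\lambda_w\cT_w .
\end{equation}
Each $\cT_w$ is a product of the unknown maps $\cT_y$ near $x$, the weights $\lambda_w$ are small, and $\Lambda_x$ is their sum. The products supply the missing positivity without disturbing $\rho_t$. Iterating Eq.~\eqref{eq:fix} generates a branching process, which is subcritical at short times. Appendix~\ref{app:fix} shows that the $\cT_x$ are channels with exponential tails that nearly fix $\rho_t$ and obey $\cL_x\preceq2b\,\cT_x$. Therefore
\begin{equation}\label{eq:rev2}
\tilde\cL_x=2b(\cT_x-\id)-\cL_x
\end{equation}
is a Lindbladian that cancels $\cL_x$ on $\rho_t$. Related branching constructions are used for classical Gibbs measures~\cite{ffg}, and Ref.~\cite{kim} uses mixtures of local resampling rules at high temperature. Here no mixing or clustering is assumed.

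The same channels can switch the noise off and on again inside a shell (Appendix~\ref{app:cmi}). This lets us compare the CMI of $\rho_t$ with that of $\rho$, in the spirit of Ref.~\cite{yi}. For any tripartition $ABC$ of the lattice, let $R=\dist(A,C)$. Let $A'$ contain the sites at distance at most $R/3$ from $A$, let $C'$ contain those at distance at least $2R/3$, and let $B'$ be the rest. Let $n_R$ count the sites within distance $R$ of $A$.

\textbf{Result 2.} \emph{Suppose that $\rho_0=\rho$ and $\cL$ satisfy Eq.~\eqref{eq:star}, and let $t\leq t_*=1/(100\,bv)$.}

\emph{(i) Run backward from time $t$ to $0$, the generator \eqref{eq:rev2} maps $\rho_t$ to within $N\eta$ of $\rho$. Its terms have norm at most $4b$. Truncating them to radius $2\ell k$ gives a Lindbladian with additional error at most $N2^{-k}$.}

\emph{(ii) For every tripartition with $R\geq12a$,}
\begin{align}\label{eq:main2}
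I_{\rho_t}(A{:}C|B)\leq{}&I_\rho(A'{:}C'|B')\nonumber\\
&+c|A|\big[n_R\big(\eta+2^{-R/8\ell}\big)\big]^{4/5}.
\end{align}

No analyticity is needed here. For a locally full-rank FML state, take $r=O(\xi\log(N/\epsilon))$. Every local Lindbladian then preserves the phase up to a time of order $\kappa/(\xi\log(N/\epsilon))^D$. Moreover, for a ball $A$, the CMI stays below $\epsilon$ at a buffer width $R=O(\xi\log^2(N/\epsilon))$. Since $\cL$ may consist of any subset of the terms, this is the estimate that condition (2) was introduced to provide.

\emph{Example: commuting Gibbs states---}
Let $\rho\propto e^{-\beta\sum_xh_x}$, where the $h_x$ commute, act on $A_x$, and have norm at most $1$. For a unitary $U$ on $A_x$, all but at most $g$ terms cancel in $\rho^{-1/2}U\rho^{1/2}$, so this operator has norm at most $e^{\beta g}$. Hence $U\rho U^\dagger\leq e^{2\beta g}\rho$. Averaging over $U$ gives Eq.~\eqref{eq:rank} with $\kappa=\frac12e^{-2\beta g}$.

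These states have zero CMI for every tripartition of the lattice in which no term meets both $A$ and $C$~\cite{brown}. We can therefore take $r=2a$ and $\eta=0$, and the first term of Eq.~\eqref{eq:main2} vanishes. The time $t_*=e^{-2\beta g}/(200q^2v)$ is independent of $N$. For every local Lindbladian and all $t\leq t_*$, the generator \eqref{eq:rev2} recovers $\rho$ \emph{exactly}, and
\begin{equation}\label{eq:gibbs}
I_{\rho_t}(A{:}C|B)\leq c\,|A|^2e^{-\dist(A,C)/45a}.
\end{equation}
We used $\ell=3a$, $n_R\leq c|A|R^D$ and $30/\ln2<45$. For $R<12a$ the bound follows from $I\leq2|A|\log d$.

The same conclusions hold for a circuit of $n$ layers of arbitrary local channels, each within $p$ of the identity, whenever $2pn\leq t_*$ (Appendix~\ref{app:cmi}). They include ordered phases, thermal critical points and non-Pauli models such as string-net Hamiltonians. The noise may be coherent and may generate entanglement.

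\emph{Checkpoints for incoherent noise---}
The two results combine to remove the rank condition for constant generators $\cL_x=\frac12(\cF_x-\id)$, where $\cF_x$ is a channel. Dephasing of the toric code has this form. Fix $t>0$, take $\cP_x$ as in Eq.~\eqref{eq:rev}, and set
\begin{equation}
\cR_x=\frac12\Big[\id+\frac{\cF_x}{2K_t}+\Big(1-\frac1{2K_t}\Big)\cP_x\tr_{A_x}\Big].
\end{equation}
The map $2K_t\cR_x-\frac12(\id+\cF_x)$ is CP, and $\cR_x[\rho_t]-\rho_t=\frac12(\cP_x[\tr_{A_x}\omega]-\omega)$. Thus $\rho_t$ satisfies Eq.~\eqref{eq:star} with $b=2K_t$ and $\eta=c(I_r(\rho_t)^{1/5}+2^{-2m/5})$.

Result 2 now covers the interval from $t_j$ to $t_{j+1}=t_j+1/(200vK_{t_j})$, using only the CMI at $t_j$. Starting from $t_0=2^{-m}$, we reach $T$ in $O(vW)$ steps. The errors of the steps add, and $\|\rho_{t_0}-\rho_0\|_1\leq N2^{-m}$. So for $T\leq\mathrm{polylog}\,N$, FML at polylogarithmically many prescribed times implies that $\rho_T$ and $\rho_0$ are in the same phase.

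\emph{Discussion---}
A finite Markov length on the trajectory suffices for phase equivalence, without any assumption on partially evolved states. Equation~\eqref{eq:harnack} also shows where the known instabilities fit. They start at $t=0$ from rank-deficient states, which is where the rate $K_t$ diverges. Local full rank keeps the corresponding rate $b$ finite from the outset. The criterion is not necessary for reversal: Ref.~\cite{negari} retraces a trajectory of infinite Markov length.

Several questions are left open. Result 1 does not cover arbitrary time dependence. For states that are only approximately Markov, Result 2 gives an inverse polylogarithmic time and a CMI bound with a floor set by $\eta$, so it does not give exponential decay at all distances. We have not established Eq.~\eqref{eq:rank} for noncommuting Gibbs states, and that part of the conjecture in Ref.~\cite{zhang} is not settled here. Finally, we prove that the reverse generators exist, but we do not bound the cost of computing them.

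\appendix
\onecolumngrid

\section{Derivation of Eq.~\eqref{eq:sub}}\label{app:sub}
We use two published bounds. First, for every state $\sigma$ on $ABC$ there is a channel $\cP$ from $B$ to $AB$ with~\cite{fawzi}
\begin{equation}\label{eq:FR}
\|\cP[\sigma_{BC}]-\sigma\|_1\leq2\sqrt{I_\sigma(A{:}C|B)} .
\end{equation}
The same holds with $A$ and $C$ exchanged. Second, states with $\frac12\|\sigma-\sigma'\|_1\leq z\leq1$ have conditional entropies $S(A|B)$ that differ by at most $2z\log\dim A+(1+z)h(z/(1+z))$, where $h$ is the binary entropy~\cite{winter}. In particular,
\begin{equation}\label{eq:AFW}
\|\sigma-\sigma'\|_1\leq\delta\quad\Longrightarrow\quad|S(A|B)_\sigma-S(A|B)_{\sigma'}|\leq c|A|\,\delta^{4/5}.
\end{equation}

Drop the index $x$ and write $I=I_\rho(A{:}C|B)$. By Eq.~\eqref{eq:FR} there is a channel $\cP'$ from $B$ to $BC$ such that $\cE=\cP'\tr_C$ satisfies $\|\cE[\rho]-\rho\|_1\leq2\sqrt I$. The maps $\cE$ and $\cF$ act on disjoint regions, so
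\begin{equation}
\|\cE[\omega]-\omega\|_1=\big\|(\id-\cF)\big[\cE[\rho]-\rho\big]\big\|_1\leq3\sqrt I .
\end{equation}
The operator $\omega+E$ is positive, and its trace lies in $[\frac12,2]$. Let $\hat\omega$ be its normalization. Then $\|\cE[\hat\omega]-\hat\omega\|_1\leq\delta\equiv6\sqrt I+4\zeta$. Data processing under $\cP'$, followed by Eq.~\eqref{eq:AFW}, gives
\begin{equation}
S(A|B)_{\hat\omega}\leq S(A|BC)_{\cE[\hat\omega]}\leq S(A|BC)_{\hat\omega}+c\,\delta^{4/5}.
\end{equation}
Thus $I_{\hat\omega}(A{:}C|B)\leq c\,\delta^{4/5}$. By Eq.~\eqref{eq:FR} there is a channel $\cP$ from $B$ to $AB$ with $\|\cP[\hat\omega_{BC}]-\hat\omega\|_1\leq c\,\delta^{2/5}$. Undoing the normalization costs a factor of at most $2$, and removing $E$ adds at most $2\zeta$. This is Eq.~\eqref{eq:sub}.

\section{Derivation of Eq.~\eqref{eq:harnack}}\label{app:harnack}
For any linear map $\cM$, iterating $\partial_t(\cG_{t,s}\cM\cG_{t,s}^{-1})=[\cL(t),\cG_{t,s}\cM\cG_{t,s}^{-1}]$ gives the standard expansion
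\begin{equation}\label{eq:dyson}
\cG_{t,s}\cM\cG_{t,s}^{-1}=\sum_{n\geq0}\ \sum_{y_1,\dots,y_n}\int_{s\leq t_1\leq\dots\leq t_n\leq t}\dd^nt\ \big[\cL_{y_n}(t_n),\dots[\cL_{y_1}(t_1),\cM]\dots\big].
\end{equation}
A term vanishes unless each $A_{y_j}$ meets the support of $\cM$ or one of $A_{y_1},\dots,A_{y_{j-1}}$.

Put $s=\min\{t,1/8g\}$. For $0\leq u\leq s$, define the positive operator
\begin{equation}
f(u)=\cG_{t,t-u}\,\cJ_x(t-u)[\rho_{t-u}]=\cG_{t,t-u}\,\cJ_x(t-u)\,\cG_{t,t-u}^{-1}[\rho_t].
\end{equation}
We want to bound $f(0)=\cJ_x(t)[\rho_t]$. We first bound the integral of $f$, and then compare $f(0)$ with that integral.

\emph{Counting jumps.} The generator $\cL-\cJ_x$ has a CP, trace-nonincreasing propagator. Expanding the evolution on $[t-s,t]$ in powers of $\cJ_x$ therefore gives $\rho_t=\sum_n\rho^{(n)}$, where the $n$-jump term satisfies $\rho^{(n)}\geq0$ and $\tr\rho^{(n)}\leq s^n/n!$. Insert the same expansion on both sides of $\cJ_x$ in the first expression for $f$. After integration over $u$, each $n$-jump history appears once for each of its jumps. Hence
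\begin{equation}\label{eq:count}
\int_0^sf(u)\,\dd u=\sum_nn\rho^{(n)}\leq m\rho_t+E_1,\qquad E_1=\sum_{n>m}n\rho^{(n)},\qquad\tr E_1\leq\sum_{n>m}s^n\leq2^{-m}.
\end{equation}

\emph{Polynomial approximation.} Apply Eq.~\eqref{eq:dyson} to the second expression for $f$, and substitute $t_j=t-u\tau_j$ with $\tau_j\in[0,1]$. By analyticity of $\cL$, each order is holomorphic in $u$ for $|u|<1$. At order $n$ at most $g^nn!$ sequences contribute. Each nested commutator has norm at most $2^n$, and the integral contributes $|u|^n/n!$. The order-$n$ term thus has trace norm at most $(2g|u|)^n$. So $f$ extends holomorphically to a neighborhood of the disk $|u|\leq1/4g$, and $\|f(u)\|_1\leq2$ on that disk.

Let $f_m$ be the Taylor polynomial of $f$ at $0$ of degree $m-1$. Its coefficients are Hermitian. Cauchy's estimate gives $\|f(u)-f_m(u)\|_1\leq2\sum_{j\geq m}2^{-j}=2^{2-m}$ on $[0,s]$.

\emph{Evaluation at the endpoint.} We use the classical Legendre reproducing kernel~\cite{szego},
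\begin{equation}
\chi(u)=\frac1s\sum_{j=0}^{m-1}(2j+1)P_j(1-2u/s).
\end{equation}
Orthogonality and $P_j(1)=1$ give $\int_0^s\chi f_m\,\dd u=f_m(0)=f(0)$. Since $|P_j|\leq1$, we have $|\chi|\leq m^2/s$. Positivity of $f$ now yields
\begin{equation}
f(0)=\int_0^s\chi f\,\dd u+\int_0^s\chi\,(f_m-f)\,\dd u\leq\frac{m^2}s\int_0^sf\,\dd u+E_2 .
\end{equation}
Here $E_2$ is the absolute value of the operator $\int_0^s\chi(f_m-f)\,\dd u$, so $\tr E_2\leq m^22^{2-m}$. Combining this with Eq.~\eqref{eq:count} gives Eq.~\eqref{eq:harnack} with $E=E_1/m+E_2/K_t$. Since $s\leq1/8$, we have $\tr E\leq2^{1-m}$.

\section{Derivation of Eq.~\eqref{eq:main1}}\label{app:int}
Let $t_0=2^{-m}$. For $t\leq t_0$ we have $\|\rho_t-\rho_{t_0}\|_1\leq N2^{-m}$. It therefore suffices to retrace $[t_0,T]$, and nothing needs to be done if $T\leq t_0$.

The middle term of Eq.~\eqref{eq:rev} is CP, because $K_t-Q_x\geq0$ acts only on the traced region. Its adjoint maps the identity to $K_t-Q_x$. So $\tilde\cL_x$ has Lindblad form, with norm at most $1+2K_t\leq3K_t$. By Eqs.~\eqref{eq:sub}, \eqref{eq:harnack} and \eqref{eq:cancel},
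\begin{equation}
\|(\tilde\cL_x+\cL_x)[\rho_t]\|_1\leq cK_t\Big(\sup_{t'\leq T}I_r(\rho_{t'})^{1/5}+2^{-2m/5}\Big).
\end{equation}
The operator $\omega$ is uniformly continuous in $t$ on $[t_0,T]$. We may therefore choose $\cP_x$ piecewise constant in time, at the cost of increasing $c$.

Let $\sigma_t$ solve $-\partial_t\sigma_t=\sum_x\tilde\cL_x(t)[\sigma_t]$ with $\sigma_T=\rho_T$. This is a Lindbladian evolution in the variable $T-t$. Duhamel's formula and the contractivity of channels give
\begin{equation}\label{eq:duhamel}
\|\sigma_t-\rho_t\|_1\leq\sum_x\int_t^T\|(\tilde\cL_x+\cL_x)(u)[\rho_u]\|_1\,\dd u .
\end{equation}
Since $\int_{t_0}^TK_t\,\dd t\leq m^3(m\ln2+8gT)\leq cW$, this proves the error bound. Finally, change to a time variable $\tau\in[0,1]$ with $\dd\tau\propto-K_t\,\dd t$. Each term of the generator then has norm at most $3\int_{t_0}^TK_t\,\dd t\leq cW$.

\section{Solution of Eq.~\eqref{eq:fix} and proof of Result 2(i)}\label{app:fix}

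\emph{Expansion in words.} The relation $\preceq$ is preserved by sums and integrals, and by multiplying its left side by a number in $[-1,1]$. It is also preserved by composition. Indeed, if $\cM\preceq\cR$ and $\cM'\preceq\cR'$, then
\begin{equation}
2(\cR\cR'\pm\cM\cM')=(\cR+\cM)(\cR'\pm\cM')+(\cR-\cM)(\cR'\mp\cM')
\end{equation}
is CP.

Let $\cM\preceq\cR_x$ be supported on $X_x$, and expand every commutator in Eq.~\eqref{eq:dyson}. A \emph{word} $w$ of order $n$ rooted at $x$ consists of two pieces of data. The first is a sequence $y_1,\dots,y_n$ in which each $A_{y_j}$ meets $X_x\cup A_{y_1}\cup\dots\cup A_{y_{j-1}}$. The second is a choice of left or right multiplication at each step. A word thus specifies an ordering of the $|w|=n+1$ letters $x,y_1,\dots,y_n$. We write $\cR_w$ for the product of the $\cR_y$ in this order, and similarly $\cT_w$. Since $y_j$ has at most $jv$ choices, there are at most $(2v)^nn!$ words of order $n$.

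Define $\lambda_w=2^{n+1}(bt_*)^n/n!$. For $0\leq s\leq t\leq t_*$, Eq.~\eqref{eq:star} and the composition rule give
\begin{equation}\label{eq:words}
\cG_{t,s}\cM\cG_{t,s}^{-1}=\sum_w\cM_w,\qquad\cM_w\preceq\lambda_w2^{-|w|}\cR_w .
\end{equation}
The term of order zero is $\cM$. Each $\cM_w$ is supported on the union of the balls $X_y$ of its letters. If $\cM$ preserves or annihilates the trace, then every $\cM_w$ of positive order annihilates it, because it contains a factor $\cL_y$.

A prime on a sum excludes order zero, and $\Lambda_x=\sum'_w\lambda_w$. Since $2bvt_*=1/50$,
\begin{equation}\label{eq:weights}
{\sum_w}'\lambda_w3^{|w|}\leq\sum_{n\geq1}\frac{6^{n+1}}{50^n}=\frac9{11}.
\end{equation}
As $|w|\geq2$ in this sum, it follows that $\Lambda_x\leq\frac19$ and $\sum'_w\lambda_w|w|\leq\frac29$.

\emph{Local mixtures.} A \emph{label} at $x$ is a set of sites $Y\ni x$ whose balls $X_y$ have a connected overlap graph. A \emph{mixture} at $x$ is a decomposition $\Phi=\sum_Yp_Y\Phi_Y$, where $p$ is a probability distribution on labels and $\Phi_Y$ is a channel on $\bigcup_{y\in Y}X_y$. We call $p_Y\Phi_Y$ its components and $\sum_Yp_Y2^{|Y|}$ its \emph{moment}. If the moment is at most $\mu$, then labels with $|Y|>k$ have total probability at most $\mu2^{-k}$. All other components act within distance $2\ell k$ of $x$.

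Call a family $(\cT_x)$ \emph{admissible} if each $\cT_x$ is a mixture at $x$ of moment at most $3$, and its component labeled $\{x\}$ is the sum of $\frac12\cR_x$ and a CP map. The family $(\cR_x)$ is admissible.

For an admissible family and a word $w$ rooted at $x$, expand the product $\cT_w$ and label each term by the union of the labels of its factors. This makes $\cT_w$ a mixture at $x$ of moment at most $3^{|w|}$. Its component labeled by the letters of $w$ is the sum of $2^{-|w|}\cR_w$ and a CP map. We can therefore absorb a perturbation into that component:
\begin{quote}
$(\ast)$ Let $\cM\preceq2^{-|w|}\cR_w$ annihilate the trace and be supported on the balls of the letters of $w$. Then $\cT_w+\cM$ is a mixture at $x$, with the same probabilities as $\cT_w$.
\end{quote}

\emph{Fixed point.} Let $\Delta_w$ be the terms of Eq.~\eqref{eq:words} for $\cM=\cR_x$ and $s=0$. The right side of Eq.~\eqref{eq:fix} equals
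\begin{equation}
(1-\Lambda_x)\cR_x+{\sum_w}'\lambda_w\Big(\cT_w+\frac{1-\Lambda_x}{\lambda_w}\Delta_w\Big).
\end{equation}
By $(\ast)$ this is a mixture at $x$, and by Eq.~\eqref{eq:weights} its moment is at most $2+\frac9{11}$. Also $1-\Lambda_x\geq\frac12$. So the right side maps admissible families to admissible families.

Measure the distance between two families by summing the diamond distances of their components and maximizing over $x$. Admissible families form a closed set in a finite-dimensional space. Changing one factor at a time shows that the product $\cT_w$ is $|w|$-Lipschitz. The map is therefore a contraction with constant $\frac29$. It has a unique admissible fixed point, whose components depend continuously on $t$ and on any continuous parameter of $\cL$.

Let $e=\max_x\|\cT_x[\rho_t]-\rho_t\|_1$. Telescoping gives $\|\cT_w[\rho_t]-\rho_t\|_1\leq|w|e$. Applying Eq.~\eqref{eq:fix} to $\rho_t$, we find
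\begin{equation}\label{eq:stat}
e\leq\max_x\big\|\cG_{t,0}\big[\cR_x[\rho]-\rho\big]\big\|_1+\tfrac29e,\qquad\text{so}\qquad e\leq2\eta .
\end{equation}

\emph{Reversal.} Since $\cL_x/2b\preceq\frac12\cR_x$, property $(\ast)$ shows that $\Phi_x=\cT_x-\cL_x/2b$ is a mixture of moment at most $3$. Thus $\tilde\cL_x=2b(\Phi_x-\id)$ is a Lindbladian of norm at most $4b$. By Eq.~\eqref{eq:stat}, $\|(\tilde\cL_x+\cL_x)[\rho_t]\|_1\leq4b\eta$. The Duhamel bound \eqref{eq:duhamel} then limits the total error to $4bt_*N\eta\leq N\eta$.

To truncate, replace each channel in $\Phi_x$ with $|Y|>k$ by the identity. This changes $\tilde\cL_x$ by at most $12b\,2^{-k}$, and hence the final state by at most $12bt_*N2^{-k}\leq N2^{-k}$.

\section{Derivation of Eq.~\eqref{eq:main2}}\label{app:cmi}
Let $\Gamma$ be the set of sites $x$ for which $A_x$ meets $B'$. These sites satisfy $R/3-a<\dist(x,A)<2R/3+a$, so $|\Gamma|\leq n_R$. For $\theta\in[0,1]$, let $\cG^\theta$ be generated by $\cL-\theta\sum_{x\in\Gamma}\cL_x$, and put $\sigma_\theta=\cG^\theta_{t,0}[\rho]$. Then $\sigma_0=\rho_t$. Each of these generators satisfies Eq.~\eqref{eq:star}, so Appendix~\ref{app:fix} provides admissible channels $\cT_y^\theta$ that fix $\sigma_\theta$ up to $2\eta$.

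\emph{The state with a clean shell.} At $\theta=1$ no remaining term meets $B'$. No term meets both $A'$ and $C'$, because their distance is at least $R/3>2a$. Thus $\cG^1_{t,0}$ is a product of a channel on $A'$ and a channel on $C'$. The chain rule and strong subadditivity, followed by data processing, give
\begin{equation}\label{eq:clean}
I_{\sigma_1}(A{:}C|B)\leq I_{\sigma_1}(A'{:}C'|B')\leq I_\rho(A'{:}C'|B').
\end{equation}

\emph{Switching the noise off and on.} Differentiating in $\theta$ and using Eq.~\eqref{eq:words} with $\cM=-\cL_x(u)/b$, we obtain
\begin{equation}
\partial_\theta\sigma_\theta=-\sum_{x\in\Gamma}\int_0^t\dd u\ \cG^\theta_{t,u}\cL_x(u)(\cG^\theta_{t,u})^{-1}[\sigma_\theta]=\sum_{x\in\Gamma}\sum_w\Theta_w[\sigma_\theta].
\end{equation}
The inner sum runs over all words rooted at $x$, including order zero. Each $\Theta_w$ annihilates the trace. Since $bt_*\leq1$, it also obeys $\Theta_w\preceq\lambda_w2^{-|w|}\cR_w$. By $(\ast)$, both
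\begin{equation}
\cK^\pm(\theta)=\sum_{x\in\Gamma}\sum_w\lambda_w\big(\cT^\theta_w\pm\Theta_w/\lambda_w-\id\big)
\end{equation}
are Lindbladians. With order zero included, Eq.~\eqref{eq:weights} gives $\sum_w\lambda_w|w|\leq3$ and $\sum_w\lambda_w3^{|w|}\leq7$. The first bound and Eq.~\eqref{eq:stat} imply
\begin{equation}
\|\cK^\pm[\sigma_\theta]\mp\partial_\theta\sigma_\theta\|_1\leq6|\Gamma|\eta .
\end{equation}

In each mixture $\cT^\theta_w\pm\Theta_w/\lambda_w$, replace the channels with $|Y|>R/8\ell$ by the identity. By the second bound, this changes $\cK^\pm$ by at most $14|\Gamma|2^{-R/8\ell}$. The remaining channels act within distance $R/4$ of $\Gamma$. Because $R\geq12a$, the sites involved lie at distance strictly between $0$ and $R$ from $A$, so they belong to $B$.

Integrate the truncated $\cK^+$ from $\theta=0$ to $1$, and the truncated $\cK^-$ from $\theta=1$ to $0$. This gives channels $\cU$ and $\cV$ on $B$. By Duhamel's formula,
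\begin{equation}
\|\cU[\sigma_0]-\sigma_1\|_1\leq\delta,\qquad\|\cV[\sigma_1]-\sigma_0\|_1\leq\delta,\qquad\delta=14\,n_R\big(\eta+2^{-R/8\ell}\big).
\end{equation}
A channel on $B$ cannot decrease $S(A|B)$ or $S(A|BC)$. Together with Eq.~\eqref{eq:AFW}, this gives
\begin{align}
S(A|B)_{\sigma_0}&\leq S(A|B)_{\cU[\sigma_0]}\leq S(A|B)_{\sigma_1}+c|A|\delta^{4/5},\\
S(A|BC)_{\sigma_1}&\leq S(A|BC)_{\cV[\sigma_1]}\leq S(A|BC)_{\sigma_0}+c|A|\delta^{4/5}.
\end{align}
Adding these inequalities yields $I_{\sigma_0}(A{:}C|B)\leq I_{\sigma_1}(A{:}C|B)+2c|A|\delta^{4/5}$. Equation~\eqref{eq:clean} then completes the proof of Eq.~\eqref{eq:main2}.

\emph{Circuits of weak channels.} Let $\rho$ be locally full rank with $\eta=0$. Consider $n$ layers of non-overlapping channels $\cE$, each supported on a region of diameter at most $a$, with $\|\cE-\id\|\leq p$ and $2pn\leq t_*$. The series $\log\cE=-\sum_{j\geq1}(\id-\cE)^j/j$ preserves Hermiticity, annihilates the trace, and has norm at most $2p$. Assign each gate to a site $x$ in its support, and run $\cL_x=(\log\cE)/2p$ for time $2p$. This reproduces the layer.

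These $\cL_x$ need not be Lindbladians, but the Choi matrix argument for Eq.~\eqref{eq:beta} still applies to them. The construction of the channels $\cT_x$ never used positivity of $\cG$. Equation~\eqref{eq:stat} used it only to propagate $\cR_x[\rho]-\rho$, which now vanishes. So the Lindbladian \eqref{eq:rev2} reverses the circuit exactly.

Likewise, the untruncated $\cK^+$ generates $\sigma_\theta$ exactly from the state $\sigma_0$, so every $\sigma_\theta$ is a state. The only other use of positivity was in Eq.~\eqref{eq:clean}. There $\cG^1_{t,0}$ is the circuit with some gates deleted, which is again a product of channels on $A'$ and $C'$. Both parts of Result 2 therefore hold for the output of the circuit.

\end{document}
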